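\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\G}{{\mathfrak G}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\N}{{\mathfrak N}}

\begin{document}

\title{A short proof of Pankov's theorem on linear involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{51M35, 14M15, 15A86}
\keywords{Complementary subspaces, commuting projections, semilinear mapping, linear group}

\begin{abstract}
Consider the decompositions $V=S\oplus U$, $\dim S=k$, of a vector space of
dimension $n\ge 3$ over a division ring. A theorem of Pankov states that, for
$n\ne 2k$, a permutation of these decompositions which preserves the class of
base subsets comes from a semilinear isomorphism of $V$ onto $V$ or onto $V^{*}$.
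We give a short proof which needs no counting, no induction on $k$, and no
outside result except the Fundamental Theorem of Projective Geometry.
It also gives Pankov's companion theorem for $n=2k\ge 8$ and extends it to $n=2k=6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a division ring $R$ of any characteristic, a left vector space $V$ over $R$
of finite dimension $n\ge 3$, and an integer $k$ with $1\le k\le n-1$.
We write $\G_k$ for the set of ordered pairs $(S,U)$ of complementary subspaces
with $\dim S=k$. Given a base of $V$, the pairs whose two members are spanned by
vectors of this base form a {\it base subset} of $\G_k$.
A bijection $f$ of $\G_k$ {\it preserves the class of base subsets}
if both $f$ and $f^{-1}$ take base subsets to base subsets.

Semilinear isomorphisms $l:V\to V$ and $s:V\to V^{*}$ {\it induce} the bijections
$$(S,U)\mapsto (l(S),l(U))\quad\mbox{and}\quad (S,U)\mapsto (s(U)^{0},s(S)^{0}),$$
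which have this property. Here $V^{*}$ is a left vector space over the opposite
ring and $T^{0}$ is the annihilator of $T$.
M.~Pankov's theorem \cite{P} says that there are no other examples if $n\ne 2k$.

If the characteristic is not $2$, each $(S,U)\in\G_k$ is the pair of
$(\pm1)$-eigenspaces of a unique involution, called a $(k,n-k)$-{\it involution}.
Commuting involutions are simultaneously diagonalizable, so base subsets are the
maximal commuting sets of such involutions. The theorem then describes
the bijections which preserve commutativity in both directions.

\subsection{}
The case $k=1$ goes back to the work of G.~W.~Mackey \cite{M},
C.~E.~Rickart \cite{R} and J.~Dieudonn\'e \cite{D}.
Their method is to recognize when two pairs share a member, and then to apply
the Fundamental Theorem of Projective Geometry.
Related reconstruction results for $\G_1$ are due to
A.~M.~Cohen, H.~Cuypers and R.~Gramlich \cite{CCG} and to
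M.~Pankov and A.~Pasini \cite{PP}.

The proof in \cite{P} quotes this case and descends to it from $\G_k$,
one dimension at a time. Each step starts from the maximal intersections of a base
subset with other base subsets. Two binomial computations, a classification of
cliques and a connectedness argument then produce a transformation of $\G_{k-1}$.
The Hilbert space analogue in \cite{P2} also rests on counting,
and it excludes $n=6$, $k=2,3,4$.

\subsection{}
We go from $\G_k$ to $\G_1$ in one step. The main new ingredient is Lemma 4,
a commutation test on four projections which mostly replaces the work done
by counting in \cite{P}. It shows that on each base subset the transformation is
given by a matching of two bases. Gaussian elimination shows that these
matchings agree with one another.

Several ideas are borrowed. Our sets $\B_\varepsilon$ are the maximal inexact
subsets of \cite{P}. The plan of deciding which of their index pairs meet,
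and that of changing a base in small steps, also come from \cite[Lemmas 3 and 10]{P}.
Lemma 3 below is an easy case of H.~Whitney's theorem on line graphs \cite{W}.
For $k=1$ we follow Mackey's method, with a criterion that is quick to check
over every division ring. All these statements are proved here.

\section{Results}

\begin{theorem}[Pankov]
Suppose that $n\ne 2k$ and that $f$ is a bijection of $\G_k$ preserving the class
of base subsets. Then $f$ is induced by a semilinear isomorphism
$V\to V$ or $V\to V^{*}$.
\end{theorem}

The map $(S,U)\mapsto (S,U)^{op}:=(U,S)$ from $\G_k$ to $\G_{n-k}$
respects base subsets and commutes with the induced transformations.
Hence we may assume that $k\le n-k$.

\begin{cor}
Let ${\rm char}\,R\ne 2$ and $n\ne 2k$. A bijection of the set of
$(k,n-k)$-involutions which preserves commutativity in both directions
is the restriction of an automorphism of ${\rm GL}(V)$.
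\end{cor}

\begin{proof}
Apply Theorem 1. In the first case the automorphism sends $u$ to
$l\circ u\circ l^{-1}$, and in the second case to the contragredient of
$s\circ u\circ s^{-1}$.
\end{proof}

If $n=2k$, then $\alpha$ and $\alpha^{op}$ lie in the same base subsets and may be
interchanged freely. The next theorem shows that nothing else can happen.
It is stated in \cite{P} for $n\ge 8$, and $n=6$ is left open there.

\begin{theorem}
Suppose that $n=2k\ge 6$ and that $f$ is a bijection of $\G_k$ preserving the class
of base subsets. There is a transformation $\varphi$, induced by a semilinear
isomorphism $V\to V$ or $V\to V^{*}$, such that
$f(\alpha)\in\{\varphi(\alpha),\varphi(\alpha)^{op}\}$ for all $\alpha\in\G_k$.
In particular, $f(\alpha^{op})=f(\alpha)^{op}$.
\end{theorem}

We make no claim about $n=2k=4$.

\section{Proof of Theorems 1 and 2}

We identify $(S,U)$ with the projection whose image is $S$ and whose kernel is $U$;
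then $p^{op}=1-p$. Projections are written to the right of vectors.
Once a base $x_1,\dots,x_n$ is chosen, operators are matrices, and the matrix
unit $E_{ij}$ sends $x_i$ to $x_j$ and kills the other base vectors.

The base subset of $\G_k$ defined by this base consists of the diagonal
projections of rank $k$. Two projections are diagonal in a common base exactly
when they commute. So {\it $f$ and $f^{-1}$ preserve commutativity}.

Projections $p,q$ are {\it orthogonal} if $pq=qp=0$.
A base subset $F=\{e_1,\dots,e_n\}$ of $\G_1$ is called a {\it frame};
in a suitable base $e_i=E_{ii}$. For $A\subset\{1,\dots,n\}$ put
$e_A=\sum_{i\in A}e_i$, and let
$$\B_F=\{e_A:|A|=k\}.$$
The $e_i$ are the minimal non-zero products of elements of $\B_F$.
Thus $F\mapsto\B_F$ is a bijection between frames and base subsets of $\G_k$,
and the rule $f(\B_F)=\B_{F'}$ defines a permutation $F\mapsto F'$ of the frames.

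\subsection{Main idea of the proof}
Both theorems follow from two lemmas.

\begin{lemma}
Let $2\le k\le n-k$ and $n\ge 5$. There is a bijection $g$ of $\G_1$ preserving
the class of frames such that, for every frame $\{e_1,\dots,e_n\}$ and every
$k$-element set $A$, the projection $f(e_A)$ equals $\sum_{i\in A}g(e_i)$ or,
only if $n=2k$, the opposite projection.
\end{lemma}

\begin{lemma}
Theorem 1 holds for $k=1$.
\end{lemma}

Indeed, by Lemma 2 it remains to treat the values of $n,k$ covered by Lemma 1,
and the bijection $g$ of that lemma is induced by some $l:V\to V$ or $s:V\to V^{*}$.
Write $(S,U)\in\G_k$ as $e_A$, with $e_i=(P_i,H_i)$.
In a sum of mutually orthogonal projections the images add and the kernels
intersect, so $S=\sum_{i\in A}P_i$ and $U=\bigcap_{i\in A}H_i$.
For the same reason $\sum_{i\in A}g(e_i)$ is
$$\Bigl(\sum_{i\in A} l(P_i),\bigcap_{i\in A} l(H_i)\Bigr)=(l(S),l(U))$$
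in the first case and
$$\Bigl(\sum_{i\in A} s(H_i)^0,\bigcap_{i\in A} s(P_i)^0\Bigr)=(s(U)^0,s(S)^0)$$
in the second. This proves Theorems 1 and 2.

The proofs of both lemmas use the following fact. Graphs are simple and possibly
infinite, and two edges {\it meet} if they have a common vertex.

\begin{lemma}
Suppose that all vertices of a graph have degree at least $4$.
If $\tau$ is a permutation of the edges such that $\tau$ and $\tau^{-1}$ take
meeting edges to meeting edges, then $\tau$ is induced by an automorphism of the graph.
\end{lemma}

\begin{proof}
Pairwise meeting edges either have a common vertex or form a triangle.
Hence the stars (a star is the set of all edges at a vertex) are exactly the
maximal sets of pairwise meeting edges with at least four elements.
So $\tau$ permutes the stars, which gives a permutation $h$ of the vertices.
An edge $\{u,v\}$ lies in the stars of $u$ and $v$, so its image is $\{h(u),h(v)\}$.
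\end{proof}

\subsection{The action on one base subset}
In this subsection and the next one, $2\le k\le n-k$ and $n\ge5$.
In particular, $n-k\ge 3$.

Fix a frame $F=\{e_1,\dots,e_n\}$ and a base in which $e_i=E_{ii}$, and write $\B=\B_F$.
An {\it edge} will mean an edge of the complete graph on $\{1,\dots,n\}$.
A set $A$ {\it cuts} an edge if it contains exactly one of its vertices.
The {\it edges of} a projection $p=(p_{ij})$ are those $\{i,j\}$, $i\ne j$, for which
$p_{ij}\ne0$ or $p_{ji}\ne 0$. For an edge $\varepsilon$ put
\begin{align*}
\B_\varepsilon&=\{e_A\in\B: A\mbox{ does not cut }\varepsilon\},\\
\N_\varepsilon&=\{p\in\G_k:\varepsilon\mbox{ is the one and only edge of }p\}.
\end{align*}
The set $\N_{\{i,j\}}$ is not empty: it contains $E_{ii}+E_{ij}+e_C$
whenever $|C|=k-1$ and $i,j\notin C$.

\begin{lemma}
Distinct edges $\varepsilon,\delta$ meet if and only if there are
$p,\hat p\in\N_\varepsilon$ and $q,\hat q\in\N_\delta$ such that
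$$pq=qp,\qquad \hat p\hat q=\hat q\hat p,\qquad p\hat q\ne \hat qp.$$
\end{lemma}

\begin{proof}
Let $\varepsilon=\{1,2\}$ and $\delta=\{1,3\}$. Choose
$C\subset\{4,\dots,n\}$ with $|C|=k-1$ and take
\begin{align*}
p&=E_{22}+E_{21}+e_C,& q&=E_{33}+E_{31}+e_C,\\
\hat p&=E_{22}+E_{12}+e_C,& \hat q&=E_{33}+E_{13}+e_C.
\end{align*}
Then $pq$, $qp$, $\hat p\hat q$, $\hat q\hat p$ and $\hat qp$ all equal $e_C$,
whereas $p\hat q=E_{23}+e_C$.

Now let $\varepsilon=\{1,2\}$ and $\delta=\{3,4\}$.
Any $p\in\N_\varepsilon$ and $q\in\N_\delta$ are block diagonal with blocks
$\{1,2\},\{3,4\},\{5\},\dots,\{n\}$.
Outside the first block $p$ is diagonal with entries $0$ and $1$,
and the same is true of $q$ outside the second block.
Since $p$ is not diagonal in the first block, nor $q$ in the second,
$$pq=qp\iff p_{33}=p_{44}\ \mbox{ and }\ q_{11}=q_{22}.$$
This is a condition on $p$ alone together with a condition on $q$ alone.
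Hence $pq=qp$ and $\hat p\hat q=\hat q\hat p$ imply $p\hat q=\hat qp$.
\end{proof}

\begin{lemma}
The frame $F'$ can be numbered $e'_1,\dots,e'_n$ so that, for every $k$-element
set $A$, we have $f(e_A)=e'_A$ or, only if $n=2k$, $f(e_A)=1-e'_A$.
\end{lemma}

\begin{proof}
For $p\in\G_k$ let $\B(p)$ be the set of elements of $\B$ commuting with $p$.
A matrix commutes with $e_A$ exactly when $A$ cuts none of its edges.
Thus $\B(p)$ is the intersection of the sets $\B_\varepsilon$ over the edges
$\varepsilon$ of $p$. Also, $p$ has an edge exactly when $p\notin\B$.

If $\varepsilon\ne\delta$, then $\B_\varepsilon\not\subset\B_\delta$.
To see this, write $\delta=\{i,j\}$ with $i\notin\varepsilon$, and use $n-k\ge3$
to choose a $k$-element set which contains $i$ and misses $\varepsilon\cup\{j\}$.
It follows that the $\B_\varepsilon$ are precisely the maximal sets among the $\B(p)$
with $p\in\G_k\setminus\B$, and that
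$$\N_\varepsilon=\{p\in\G_k:\B(p)=\B_\varepsilon\}.$$

Number $F'$ arbitrarily and mark the corresponding sets with primes.
The descriptions just obtained involve only $\B$ and commutativity,
so there is a permutation $\tau$ of the edges with
$$f(\B_\varepsilon)=\B'_{\tau(\varepsilon)}\quad\mbox{and}\quad
f(\N_\varepsilon)=\N'_{\tau(\varepsilon)}.$$
By Lemma 4, two edges meet if and only if their $\tau$-images meet.
As $n\ge5$, Lemma 3 shows that $\tau$ comes from a permutation of $\{1,\dots,n\}$.
Renumber $F'$ so that $\tau$ is the identity.
If now $f(e_A)=e'_D$, then $A$ and $D$ cut the same edges,
so $D$ is $A$ or its complement. The latter requires $n=2k$.
\end{proof}

\begin{rem}{\rm
Some use of projections outside $\B$, as in Lemma 4, is needed:
the sets $\B_\varepsilon$ alone do not always reveal which edges meet.
For $n=6$, $k=2$, regard the $2$-element sets as the non-zero vectors of the binary
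space of even subsets of $\{1,\dots,6\}$ modulo complementation.
The $\B_\varepsilon$ become its $15$ hyperplanes, on which ${\rm GL}(4,2)$ is
doubly transitive; compare \cite[Remark 3]{P2}.
In the arXiv version of \cite[Lemma 3]{P}, meeting and disjoint edges are
distinguished by the number
$$2\binom{n-4}{k-2}-\binom{n-4}{k-3}-\binom{n-4}{k-1}.$$
This vanishes when $(n-2k)^2=n-2$, for instance at $(n,k)=(6,2)$ and $(11,4)$,
so that argument does not cover these values. Lemma 4 has no such exceptions.
}\end{rem}

\subsection{Proof of Lemma 1}
For each frame $F$ fix a bijection $g_F:F\to F'$, $e_i\mapsto e'_i$, as in Lemma 5.
We show that these bijections agree wherever two of them are defined.

First let $F=\{e_1,\dots,e_n\}$ and
$\tilde F=\{\tilde e_1,\tilde e_2,e_3,\dots,e_n\}$. Write
$a_1,\dots,a_n$ and $b_1,\dots,b_n$ for the images of their elements under $g_F$ and
$g_{\tilde F}$. In this paragraph and the next, $A$ runs over the $k$-element
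subsets of $\{3,\dots,n\}$. Since $n-2>k$, each index $i\ge3$ is the intersection
of the sets $A$ containing it.
If $n\ne2k$, then $a_A=f(e_A)=b_A$, and therefore
\begin{equation}
a_i=\prod_{A\ni i}a_A=\prod_{A\ni i}b_A=b_i\qquad(i\ge3).
\end{equation}

If $n=2k$, we know at first only that $b_A$ is $a_A$ or $1-a_A$.
Still, the $a_A$ and the $b_A$ generate the same Boolean algebra of projections.
Its atoms are $a_1+a_2,a_3,\dots,a_n$, and they are also $b_1+b_2,b_3,\dots,b_n$.
Comparing ranks gives $a_1+a_2=b_1+b_2$. This projection is orthogonal to $b_A$
but not to $1-a_A$. So $b_A=a_A$, and (1) holds again.

Now let $F$ and $\tilde F$ be any frames with a common element $e$.
Each is given by a vector spanning the image of $e$ together with a base of the
kernel of $e$. Gaussian elimination turns one of these two bases of the kernel into
the other. Permuting or rescaling vectors does not change the frame, and adding a
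multiple of one vector to another changes only the two corresponding projections.
So $F$ and $\tilde F$ are joined by a chain of frames containing $e$ in which
consecutive frames share at least $n-2$ elements.
By (1), $g_F(e)=g_{\tilde F}(e)$.

Thus the $g_F$ are the restrictions of a single map $g:\G_1\to\G_1$.
The bijections $g_F^{-1}$ satisfy Lemma 5 for $f^{-1}$, so they too fit together,
and they give the inverse of $g$. Both $g$ and $g^{-1}$ take frames to frames,
and the formula for $f(e_A)$ is that of Lemma 5. \qed

\subsection{Proof of Lemma 2}
Let $g$ be a bijection of $\G_1$ preserving the class of frames, where $n\ge3$.
Distinct elements of $\G_1$ are orthogonal exactly when they lie in a common frame,
so $g$ and $g^{-1}$ preserve orthogonality.

\begin{lemma}
Let $a,b\in\G_1$ be distinct. Call a set of $n-2$ mutually orthogonal elements of
$\G_1$ a {\rm completion} if all its elements are orthogonal to $a$ and $b$.
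Then $a$ and $b$ have the same image or the same kernel if and only if
there are two completions which differ in exactly one element.
\end{lemma}

\begin{proof}
If the kernels coincide, then $a=E_{11}$ and $b=E_{11}+E_{12}$ in a suitable base.
The set $\{E_{33},\dots,E_{nn}\}$ is a completion, and it remains one when $E_{33}$ is
replaced by $E_{33}+E_{32}$. If the images coincide, then $a=E_{11}$ and
$b=E_{11}+E_{21}$ in a suitable base, and we use $E_{33}+E_{23}$ instead.

Otherwise the images of $a$ and $b$ span a subspace $S$ of dimension $2$,
and their kernels intersect in a subspace $U$ of dimension $n-2$.
The sum of a completion is a projection of rank $n-2$ whose image lies in $U$ and
whose kernel contains $S$. By dimensions it is $(U,S)$.
Hence all completions have the same sum, and no two of them differ in exactly one element.
\end{proof}

Let $\Delta$ be the bipartite graph whose vertices are the points
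($1$-dimensional subspaces) and the hyperplanes of $V$, with $P$ joined to $H$ when
$P\not\subset H$. Its edges are the elements of $\G_1$.
It is connected, because any two points lie outside a common hyperplane and every
hyperplane misses a point.
All degrees are at least $4$. Indeed, if $x_1\notin H$ and $x_2,x_3\in H$ are
independent, then the four points $R(x_1+\lambda x_2+\mu x_3)$, $\lambda,\mu\in\{0,1\}$,
lie outside $H$; the argument for a point is dual.

By Lemmas 6 and 3, $g$ is induced by an automorphism $h$ of $\Delta$.
Since $\Delta$ is connected, $h$ either preserves the two classes of vertices or
interchanges them. In both cases it preserves incidence between points and hyperplanes.

We now use the Fundamental Theorem of Projective Geometry \cite[Chapter II]{A}:
{\it a bijection between the points of two vector spaces of the same finite dimension
at least $3$ over division rings, which maps lines onto lines, is induced by a
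semilinear isomorphism.} The line through two points is the intersection of the
hyperplanes containing them, so the theorem applies to bijections which
match hyperplanes with hyperplanes.

If $h$ preserves the two classes, we obtain $l:V\to V$ with $h(T)=l(T)$ for all
vertices $T$, and $g(P,H)=(l(P),l(H))$.
If $h$ interchanges them, we apply the theorem to $T\mapsto h(T)^0$ and obtain
$s:V\to V^{*}$ with $h(T)=s(T)^0$. Then
$g(P,H)=(h(H),h(P))=(s(H)^0,s(P)^0)$. \qed

\end{document}
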